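\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fy}{\mathfrak y}
\newcommand{\Ub}{\overline U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\title{Kostant's formula for $p$-adic distribution representations}
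\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu showed that a distribution representation of the Siegel Levi subgroup is a direct summand of the $\fn$-cohomology of a $p$-adic family of distribution representations of $\GL_{2n}$, $\mathrm{Sp}_{2n}$ or $U(n,n)$. We prove this for every parabolic subgroup of every quasi-split group, for all weights, and in the derived category. For locally analytic distributions we show that the summand is the whole cohomology in its degree, over any affinoid subdomain of weight space. We also find a Kostant formula in all degrees and determine exactly the weights at which it holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a connected quasi-split reductive group $G$ over $\QQ_p$, with a Borel pair $(B,T)$ and an Iwahori subgroup $I$ adapted to it. Let $P=LN\supset B$ be a parabolic subgroup and $\fn=\mathrm{Lie}\,N$. Write $W^P$ for the set of Kostant representatives in the relative Weyl group, and $l(w)$ for the absolute length. For $w\in W^P$ put $N_w=N\cap wIw^{-1}$ and $I_L=L\cap wIw^{-1}$.

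Let $A$ be an affinoid algebra and $\chi:T^0\to A^\times$ a continuous character of the maximal compact subgroup of $T$. The main example is the universal character of an affinoid subdomain $\Omega$ of weight space. Let $\DD^s_{w,\chi}$ be the dual of the $s$-analytic induction of $\chi$ to $I$, conjugated into a representation of $wIw^{-1}$. Let $\DD^s_{L,w\cdot\chi}$ be the analogous representation of $I_L$ of weight $w\cdot\chi=\chi^w\,(w\delta-\delta)$, where $\delta$ is the half sum of the positive roots.

Fu \cite[Thm 1.1]{Fu} obtained a partial analogue of Kostant's theorem \cite{Kos} for these modules: $\DD^s_{L,w\cdot\chi}$ is a direct summand of $H^{l(w)}(\fn,\DD^s_{w,\chi})^{N_w}$. There $G$ is a general linear, symplectic or unramified unitary group and $P$ is the Siegel parabolic, so that $N$ is abelian. The proof uses the density of generic weights. Our first result removes these restrictions and splits the complex itself.

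\begin{thm}\label{A}
For all $G,P,w,\chi$, and all $s$ for which the modules are defined (\S\ref{dist}), there is a natural split injection of $A[I_L]$-modules
\[ i:\DD^s_{L,w\cdot\chi}\hookrightarrow H^{l(w)}(\fn,\DD^s_{w,\chi})^{N_w}. \]
Moreover $\DD^s_{L,w\cdot\chi}[-l(w)]$ is a direct summand of the Chevalley--Eilenberg complex $C^\bullet(\fn,\DD^s_{w,\chi})$ in the derived category of $A[I_L]$-modules.
\end{thm}

Kostant's theorem describes all of the cohomology, and we would like to do the same. At finite $s$ the cohomology fails to be Hausdorff already for $\GL_2$. We therefore pass to the locally analytic distributions $\DD_{w,\chi}=\varprojlim_s\DD^s_{w,\chi}$, which live on the open set $X_w=wIB/B$ of the flag variety.

Each orbit $O$ of $I_LN_w$ on $X_w$ lies in a Bruhat cell $PvB/B$ with $v\in W^P$, and we put $l(O)=l(v)$. We attach to $O$ a representation $\DD_L(O)$ of $I_L$, dual to a locally analytic induction of a conjugate of $v\cdot\chi$. The orbit of $wB$ gives $\DD_{L,w\cdot\chi}=\varprojlim_s\DD^s_{L,w\cdot\chi}$, and every other orbit has $l(O)>l(w)$.

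Let $\Delta(X_w)$ be the set of positive absolute roots $\alpha$ such that $v\alpha$ is a root of $\fn$ for some cell $PvB/B$ meeting $X_w$. Put $\Lambda_\alpha=\langle d\chi+\delta,\alpha^\vee\rangle\in A$. We call $t\in A$ \emph{non-resonant} if, for some constant $C$,
\[ t-n\in A^\times\quad\text{and}\quad\|(t-n)^{-1}\|\le C^n\qquad\text{for all integers }n\ge1. \]
If $A$ is a field, we call $t$ \emph{non-Liouville} if this holds for all large $n$. In a field, elements outside $\ZZ_p$ are non-resonant and integers are non-Liouville.

\begin{thm}\label{B}
\begin{enumerate}
\item For every $\chi$ and $q$ there is a natural $I_L$-equivariant surjection, compatible with change of $A$,
\[ \Pi^q:H^q(\fn,\DD_{w,\chi})^{N_w}\longrightarrow\prod_{l(O)=q}\DD_L(O). \]
Each factor lifts to an $I_L$-direct summand of the cohomology.
\item If $\Lambda_\alpha$ is non-resonant for all $\alpha\in\Delta(X_w)$, then every $\Pi^q$ is an isomorphism. If $A$ is a field, the converse holds.
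\item The cohomology vanishes for $q<l(w)$. If $\chi$ is the universal character of any affinoid subdomain $\Omega$ of weight space, then
\[ H^{l(w)}(\fn,\DD_{w,\chi})^{N_w}\simeq\DD_{L,w\cdot\chi}. \]
\end{enumerate}
\end{thm}

In (3), $\Omega$ may contain classical weights. Since $X_w$ always meets the open cell, (1) shows that the cohomology in degree $\dim N$ never vanishes. A class outside $\ker\Pi^q$ pairs non-trivially with a cycle, so it survives at level $s$ for large $s$. Thus the generic vanishing outside degree $l(w)$, suggested in \cite[\S1]{Fu} on the basis of an auxiliary completion, does not carry over to the distribution modules themselves.

Classical weights are resonant. At such weights the formula takes the following form. Let $M_x$ be the Verma module of finite order distributions supported at a point $x\in O$. Let $\DD^q_L(O)$ be the dual of the representation of $I_L$ attached to the algebraic cohomology $H^q(\fn,M_x)$ in the manner of Orlik and Strauch \cite{OS}; see \S\ref{full}.

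\begin{thm}\label{C}
Let $A$ be a field. The spaces $H^q(\fn,\DD_{w,\chi})^{N_w}$ are all Hausdorff if and only if $\Lambda_\alpha$ is non-Liouville for all $\alpha\in\Delta(X_w)$. In that case $H^q(\fn,\DD_{w,\chi})^{N_w}$ has a finite filtration by closed subrepresentations, with graded pieces
\[ \prod_{l(O)=j}\DD^q_L(O),\qquad l(w)\le j\le\dim N. \]
\end{thm}

This covers all locally algebraic weights. We do not compute $\ker\Pi^q$ at Liouville weights, nor for $q>l(w)$ over a family containing resonant weights.

We outline the proofs. The chain map behind $i$, and the cycles that detect its image, are those of \cite[\S9]{Fu}. Our splitting does not use infinitesimal characters. A Poincar\'e lemma removes the directions along the $N$-orbit, after which a central element of $\mathrm{Lie}\,L$ isolates the summand at every weight. For Theorems \ref{B} and \ref{C} we regard $\fn$-homology as a sheaf on the flag variety. Its stalks are controlled by the $p$-power torsion in the cohomology of integral Verma modules, which we bound in \S\ref{verma}.

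The closest earlier result on these stalks is due to Boxer, Calegari, Gee and Pilloni \cite[Thm 2.3.32]{BCGP}. They compare the homology of a module in category $\cO$ with that of its Fr\'echet completion, at a weight that is non-Liouville for every positive root, and they note that a condition of this kind is needed. Proposition \ref{stalk}(2) is a version of their theorem for Verma modules. We follow them in reducing to rank one, but use the centre of $U(\fg)$, as in Casselman--Osborne \cite{CO}, where they use twisted Verma modules. This identifies the roots that matter and also works in families. For unipotent cohomology and Bruhat filtrations of locally analytic representations at a fixed weight, see \cite{Koh}, \cite{Sch} and \cite[\S4]{BQ}.

The motivation in \cite{Fu} is the cohomology of the Borel--Serre boundary. The stratum of $P$ has as fundamental groups subgroups $\Gamma\subset I_LN_w$ such that
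\begin{equation}\label{lattice}
\begin{gathered}
\Gamma_N:=\Gamma\cap N\text{ is finitely generated, dense in }N_w,\\
\text{and of Hirsch length }\dim N.
\end{gathered}
\end{equation}
A summand of $H^{l(w)}(\Gamma_N,\DD^s_{w,\chi})$ gives only a summand of the second page of the Leray spectral sequence. The derived splitting shows that it survives.

\begin{cor}\label{D}
If $\Gamma$ satisfies \eqref{lattice}, then $H^{q-l(w)}(\Gamma/\Gamma_N,\DD^s_{L,w\cdot\chi})$ is a direct summand of $H^q(\Gamma,\DD^s_{w,\chi})$ for all $q$.
\end{cor}

\section{Notation}\label{not}

We use the same letter for an algebraic group over $\QQ_p$ and its group of points. Let $S\subset T$ be the maximal split torus, and let $\Ub,\overline N$ be the unipotent radicals of the groups opposite to $B,P$. We take $I$ to be the pointwise stabilizer of an alcove in the extended apartment of $S$, so that $I\cap T=T^0$. Let $h$ be the derivative of a cocharacter of $S$ that is central in $L$ and has positive weights on $\fn$.

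Let $K/\QQ_p$ be a finite extension splitting $T$. The algebra $A$ is $K$-affinoid, with a residue norm and unit ball $A_0$. If $A$ is a field we take $K=A$. We extend $\chi$ to a locally analytic character of $T$ and put $\Lambda=d\chi+\delta$. Roots are absolute roots, and $W$ is the absolute Weyl group. For $v\in W^P$ we fix a representative in $G$ and put $\chi^v(t)=\chi(v^{-1}tv)$ and
\[ \Delta_v=\{\alpha>0: v\alpha\text{ is a root of }\fn\},\qquad h_v=h+d(v\cdot\chi)(h). \]

Multiplication gives an isomorphism of varieties
\[ N^+\times\Ub_L\times N^-\simeq v\Ub v^{-1}, \]
where the factors are the intersections of $v\Ub v^{-1}$ with $N$, $L$ and $\overline N$. We have $\dim N^+=l(v)$. The letters $a,y,b$ denote systems of polynomial coordinates on the three factors, consisting of eigenfunctions of $S$.

Let $X=G/B$, $x_v=vB$ and $P_v=P\cap vBv^{-1}$. Then $X$ is the disjoint union of the cells $C_v=Px_v$, $v\in W^P$. For $\cU\subset X$, let $\cU_q$ be its intersection with the cells with $l(v)=q$, and define $\cU_{\le q}$, $\cU_{\ge q}$, and so on, in the same way. We use three standard facts: $X_{\le q}$ is closed; $C_v$ is open and closed in $X_{l(v)}$; and the big cell $v\Ub v^{-1}x_v$ meets $X_{\le l(v)}$ exactly in $N^+\Ub_Lx_v$.

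For compact type spaces we refer to \cite[\S1]{ST02}. A \emph{standard module} is an $A$-module $V\hot A=\varinjlim V^s\hot A$, where $V=\varinjlim V^s$ is of compact type over $K$. Continuous $A$-linear duals are denoted by a star.

\section{Locally analytic distributions}\label{dist}

Let $\cL$ be the sheaf on $X$ of locally analytic $A$-valued functions on $G$ with $f(g\beta)=\chi(\beta)f(g)$ for $\beta\in B$. The group $G$ acts by left translation. Let $\cU\subset X$ be compact open and stable under a compact open subgroup $P_0=L_0\ltimes N_0$ of $P$. Then $\cL(\cU)$ is a standard module, and we put $\DD(\cU)=\cL(\cU)^*$. Thus
\[ C^\bullet(\fn,\DD(\cU))=C_\bullet(\fn,\cL(\cU))^*. \]
The case of the introduction is $(\cU,L_0,N_0)=(X_w,I_L,N_w)$.

The $s$-analytic structure is defined by an open normal subgroup $I^s\subset I$, and we use only the following property. The group $w(I^s\cap\Ub)w^{-1}$ is the product $N^+_s\Ub_{L,s}N^-_s$ of its intersections with the three factors above. For suitable coordinates it is the unit polydisc, and its ring of analytic functions is $A\langle a,y,b\rangle$. For principal congruence subgroups one uses root coordinates; see \cite[Lem 9.2]{Fu}. For arbitrary $G$ one may take $I^s=\exp(p^s\mathfrak i)$ with $s$ large, where $\mathfrak i\subset\fg$ is an $I$-stable lattice spanned by $S$-eigenvectors, such as a Moy--Prasad lattice.

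Let $\Ind^s_{w,\chi}\subset\cL(X_w)$ consist of the $f$ such that $u\mapsto f(uw)$ is analytic on each coset of $w(I^s\cap\Ub)w^{-1}$. We take $s$ large enough that this space is stable under $wIw^{-1}$. Define $\Ind^s_{L,w\cdot\chi}$ in the same way, using $\Ub_{L,s}$. The duals are $\DD^s_{w,\chi}$ and $\DD^s_{L,w\cdot\chi}$.

On the big cell at $x_v$ we identify a section $f$ with the function $u\mapsto f(uv)$ of $a,y,b$. Then $\fg$ acts by differential operators of order at most one with polynomial coefficients. They are bounded on the Banach module of functions on any closed polydisc, and a small open subgroup of $G$ acts there by exponential series. Since $\fn$ acts null-homotopically, a small open subgroup of $N$ acts trivially on the $\fn$-homology of such a module and on the cohomology of its dual. In particular $N_0$ acts smoothly on $H_q(\fn,\cL(\cU))$.

The distribution algebra $D=D(N_0,K)$ acts on the global chain and cochain complexes. Its finitely generated one-sided ideals are closed \cite[\S3, Thm 5.1]{ST03}. Hence $\fn D$ is the annihilator of the locally constant functions, and the augmentation ideal is generated by finitely many $n-1$ with $n\in N_0$. Choose $\epsilon\in D$ that restricts to the Haar probability measure on locally constant functions. It follows that $\epsilon$ induces a projector $\Av$ onto the $N_0$-invariants of homology and of cohomology. This projector is independent of $\epsilon$, commutes with $L_0$, and is self-adjoint for the pairing.

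Let $\mathrm{ev}_v$ be evaluation at $v$. It generates a Verma module $M_v$ over $A$, of highest weight $\chi^v$ for $vBv^{-1}$. Let $e$ generate $\bigwedge^{l(v)}\mathrm{Lie}\,N^+$, and let $e^*\in\bigwedge^{l(v)}\fn^*$ be the $T$-eigenvector with $e^*(e)=1$. The cochain $m_v=e^*\otimes\mathrm{ev}_v$ spans the highest weight space of $C^\bullet(\fn,M_v)$, of weight $v\cdot\chi$. So it is a cocycle, and $P_v$ acts on it through $v\cdot\chi$. For a chain $c$ of degree $l(v)$ put
\[ r_v(c)(g)=\langle gm_v,c\rangle,\qquad g\in P. \]
This is a section of the line bundle $\cE_v$ on $C_v=P/P_v$ whose sections satisfy $f(g\beta)=(v\cdot\chi)(\beta)f(g)$. The map $r_v$ is $P$-equivariant and kills boundaries. It therefore sends cycles to the subsheaf $\cF_v\subset\cE_v$ killed by $\fn$. Since $N^+\Ub_L$ fixes $e$,
\begin{equation}\label{res}
r_v(e\otimes f)|_{N^+\Ub_L}=f|_{N^+\Ub_L}.
\end{equation}

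A $P_0$-orbit $O=P_0gx_v$, with $g\in P$, is compact and open in $C_v$. We define
\[ \DD_L(O)=(\cF_v(O)^{N_0})^*=(\cF_v(O)^*)^{N_0}. \]
Here $\cF_v(O)^{N_0}$ is the locally analytic induction to $L_0$ of the $g$-conjugate of $v\cdot\chi$, from the image of $P_0\cap gP_vg^{-1}$.

\section{Duality and a Poincar\'e lemma}

Since $A$ is spherically complete, the Hahn--Banach theorem holds for $K$-linear maps into $A$ (Ingleton's theorem \cite[Ch.~4]{vR}).

\begin{lem}\label{dual}
The dual of a bounded exact complex of standard modules, with continuous differentials, is exact. Hence duality preserves continuous quasi-isomorphisms between bounded complexes of standard modules.
\end{lem}

\begin{proof}
Write the complex as an increasing union of subcomplexes $C^s$ whose terms are the Banach modules $V^t\hot A$. The module of cycles $Z_q(C^s)$ is the union over $t$ of the images of the Banach modules
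\[ \{(z,c)\in Z_q(C^s)\times C^t_{q+1}:z=\partial c\}. \]
By Baire's theorem and the open mapping theorem, one of them maps onto it. The terms of $C^s$ are orthonormalizable, so we can construct, degree by degree, a null-homotopy of $C^s\to C^t$ for $t\gg s$. Thus the system $H^q((C^s)^*)$ is pro-zero.

Let $V'_s$ be the closure of the image of $V'$ in $(V^s)'$. As the maps $V^s\to V^{s+1}$ are compact and injective, the system $(V^s\hot A)^*$ is pro-isomorphic to $V'_s\hot A$. The latter has dense transition maps, so its $\varprojlim^1$ vanishes. The Milnor exact sequence gives the first claim, and the second follows by taking cones.
\end{proof}

Fix $v\in W^P$ and put $l=l(v)$. Let $R$ be the stalk $\cL_x$ at a point $x$ of the big cell, or the ring
\[ R^\dagger=\bigcup_{1<\rho\le2}A\langle a/\rho,y,b\rangle \]
of series that overconverge in the variables $a$. Let $R'\subset R$ consist of the elements independent of $a$.

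\begin{prop}\label{poincare}
There are finitely many polynomial chains, namely $e\otimes1$ and others of degree greater than $l$, which for every $R$ form an $R'$-basis of a subcomplex $C'_\bullet(R)\subset C_\bullet(\fn,R)$. The inclusion is a continuous homotopy equivalence.

For $R=R^\dagger$ or $\cL_{x_v}$, the retraction and the homotopy commute with $h_v$, and the kernel of $h_v$ on $C'_\bullet(R)$ consists of the chains $e\otimes f(y)$.
\end{prop}

\begin{proof}
Identify $C_q(\fn,R)$ with $C^{\dim N-q}(\fn,R)\otimes\det\fn$, and put $\fn^+=\mathrm{Lie}\,N^+$. Let $\xi$ run through a basis of $h$-eigenvectors of $\bigwedge^\bullet(\fn/\fn^+)^*$, and define an $N^+$-invariant cochain by
\[ \tilde\xi(n^+\bar un^-)=\mathrm{Ad}^*(n^+)\xi. \]
The $R'$-span $C'(R)$ of the $\tilde\xi$ is the set of cochains killed by all contractions and Lie derivatives along $\fn^+$. It is a subcomplex by Cartan's formula. The $\tilde\xi$ of top degree corresponds to $e\otimes1$.

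Differential forms $\omega$ in the variables $a$ act on cochains, through the action of $\fn$ by vector fields, and
\[ d(\omega\wedge c)=d\omega\wedge c+(-1)^{\deg\omega}\omega\wedge dc. \]
As $N^+$ acts simply transitively on itself, the $da_i$ restrict to a basis of $(\fn^+)^*\otimes\QQ_p[a]$. So the products $da_{i_1}\wedge\dots\wedge da_{i_j}\wedge\tilde\xi$ form a basis of the polynomial cochains over $A[a,y,b]$, and hence of all cochains over $R$. The polynomial complex is therefore the tensor product of the de Rham complex in $a$ with the polynomial part of $C'$.

Centre the coordinates $a$ at $x$, or at $0$ for $R^\dagger$. Use the usual homotopy on the de Rham factor: on forms of total degree $k>0$ in $a,da$, it is $k^{-1}$ times contraction with $\sum a_i\partial/\partial a_i$. Since $|k^{-1}|\le k$, it is bounded after an arbitrarily small decrease of the radius in $a$. So it extends continuously to $R$. When the centre is $0$ it commutes with $h$.

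Finally, $h_v$ kills $e\otimes1$. The other chains $\tilde\xi$ have positive integer $h_v$-weights, as these are non-empty sums of weights of $\fn/\fn^+$. The functions $y$ have weight zero, and the functions $b$ have positive integer weights because $N^-\subset\overline N$. This determines the kernel.
\end{proof}

\begin{cor}\label{low}
We have $H_q(\fn,\cL_{x_v})=0$ for $q<l$. The map $r_v$ identifies the kernel of $h_v$ on $H_l(\fn,\cL_{x_v})$ with the stalk of $\cF_v$.
\end{cor}

\begin{proof}
The complex $C'_\bullet(\cL_{x_v})$ is the direct sum of $\ker h_v$ and the subcomplex of series with positive weights. The weight of a monomial is at most linear in its degree, so $h_v$ is invertible on the second summand. Now use \eqref{res}.
\end{proof}

\begin{lem}\label{germ}
Let $x\in\cU$, and let $z$ be a cycle in $C_q(\fn,\cL(\cU))$. There is a cycle $z'$ whose class is $N_0$-invariant and has the same image as $z$ in $H_q(\fn,\cL_x)$. If $z$ is a limit of boundaries, we may choose $z'$ to be one too.
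\end{lem}

\begin{proof}
We first show that the stabilizer $N_x$ acts trivially on $H_q(\fn,\cL_x)$. We may assume $x=x_v$. Let $n\in N_x$ and let $c$ be a germ of a cycle. Choose $t\in S$ contracting the unipotent radical of $vBv^{-1}$. For large $k$, the cycle $t^kc$ converges on the unit polydisc, and $t^knt^{-k}$ is small enough to act trivially on the homology of that polydisc. Hence $n$ fixes the class of $c$.

Let $N_1$ be an open normal subgroup of $N_0$ fixing the class of $z$, and put $N_2=N_1(N_0\cap N_x)$. Averaging over representatives of $N_2/N_1$ in $N_0\cap N_x$ makes the class $N_2$-invariant and does not change its germ at $x$. Multiply by the characteristic function of an $N_2$-stable compact open set that meets $N_0x$ exactly in $N_2x$, and sum the translates over $N_0/N_2$. This gives $z'$. All three operations preserve limits of boundaries.
\end{proof}

\section{A comparison with discrete group cohomology}

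The next statement extends \cite[Thm 1.4]{Fu}, for Banach coefficients, to non-abelian $N$ and to complexes. The argument is the usual one of van Est type.

\begin{prop}\label{compare}
Let $V$ be a Banach $A$-module with a locally analytic action of $P_0=I_LN_w$, and let $\Gamma$ satisfy \eqref{lattice}. Then $R\Gamma(\Gamma_N,V)$ is a retract of $C^\bullet(\fn,V)$ in the derived category of $A[\Gamma/\Gamma_N]$-modules. The corresponding idempotent induces $\Av$ on cohomology.
\end{prop}

\begin{proof}
Let $P_0$ act on $N_0=P_0/L_0$. The complex $\mathscr A^\bullet$ of locally analytic $V$-valued forms on $N_0$ is a $P_0$-equivariant resolution of the module $C^\infty(N_0,V)$ of locally constant functions. By density of $\Gamma_N$, evaluation at $1$ gives $(\mathscr A^\bullet)^{\Gamma_N}=C^\bullet(\fn,V)$.

As an $N_0$-module, $\mathscr A^q$ is isomorphic to $C^{la}(N_0,V_q)$, where $V_q=\bigwedge^q\fn^*\otimes V$ has trivial action. By \eqref{lattice}, $N_0$ is the pro-$p$ completion of $\Gamma_N$, so a Mal'cev basis of $\Gamma_N$ identifies $N_0$ with $\ZZ_p^{\dim N}$. Its last element $\gamma$ is central, and $\gamma-1$ is the difference operator in the last variable. This operator shifts Mahler coefficients, and local analyticity means that these decay exponentially. So it is surjective, and its kernel is $C^{la}(N_0/\gamma^{\ZZ_p},V_q)$. By induction and Hochschild--Serre, $\mathscr A^q$ is $\Gamma_N$-acyclic. Therefore
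\[ R\Gamma(\Gamma_N,C^\infty(N_0,V))\simeq C^\bullet(\fn,V), \]
and right translation by $N_0$ corresponds to the natural action on the right side.

The Haar integral is a $P_0$-equivariant retraction of $C^\infty(N_0,V)$ onto the constants. On functions on a finite quotient of $N_0$ it is the average of the right translations. Cohomology of $\Gamma_N$ commutes with direct limits, so the retraction induces $\Av$.
\end{proof}

\section{Torsion in the cohomology of Verma modules}\label{verma}

In this section Lie algebras are taken over $K$. Let $\fg_0$ be $p^m$ times a Chevalley $\cO_K$-lattice, and use the subscript $0$ for intersections with $\fg_0$. Choose $m\ge1$ with $d\chi(\mathfrak t_0)\subset A_0$, and put $M_0=U(\fg_0)\otimes_{U(\mathfrak b_0),d\chi}A_0$. Let $Q^+$ be the monoid generated by the positive roots. Extend the height to a linear form $\hgt$ on $\mathfrak t^*$, and write $|\nu|=\hgt(\nu)$ for $\nu\in Q^+$.

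Let $\fu$ be the nilradical of any parabolic subalgebra containing $\mathfrak t$, and put $C(\fu)=C^\bullet(\fu_0,M_0)$. Its highest weight is $\mu_\fu=d\chi-\sum\beta$, where $\beta$ runs over the negative roots of $\fu$. For $\nu\in Q^+$ let $C(\fu)_\nu$ be the part of weight $\mu_\fu-\nu$. It is a bounded complex of finite free $A_0$-modules, and $C(\fu)_0$ has rank one. If $\fu$ is the nilradical of a Borel subalgebra, with half sum of roots $\delta_\fu$, then $\mu_\fu=\Lambda-\delta_\fu$.

We say that $t\in A_0$ \emph{kills} a complex if it acts by zero in the derived category. For a bounded complex of free modules this means that $t$ is null-homotopic. If $t$ kills a subcomplex and $t'$ kills the quotient, then $tt'$ kills the complex. The letter $c$ denotes a sufficiently large integer, independent of $\nu$ and $n$, which may increase from line to line.

Let $\fy$ be the span of the negative root spaces in the Levi factor belonging to $\fu$. Then $\fu\oplus\fy$ is the nilradical of a Borel subalgebra. Let $F_k\subset C(\fu)$ be the $U(\fy_0)$-subcomplex generated by the $C(\fu)_\nu$ with $|\nu|\le k$.

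\begin{lem}\label{fil}
The terms of $F_k$ are finite free over $U(\fy_0)\otimes A_0$, and are graded direct summands of the terms of $C(\fu)$. There is a graded quasi-isomorphism
\[ F_k/F_{k-1}\simeq\bigoplus_{|\nu|=k}U(\fy_0)\otimes C(\fu\oplus\fy)_\nu[\dim\fy]. \]
\end{lem}

\begin{proof}
The module $M_0$ is free over $U(\fy_0)\otimes A_0$, and $\bigwedge^q\fu_0^*$ is a successive extension of trivial $\fy_0$-modules. So each term of $C(\fu)$ is free on a basis of weight vectors. This gives the first claim. It also shows that $F_k/F_{k-1}$ is $U(\fy_0)$ tensored with the height $k$ part of $C(\fu)/\fy_0C(\fu)$. Now $C(\fu\oplus\fy)$ is the total complex of $C^\bullet(\fy_0,C(\fu))$. The $\fy_0$-cohomology of a free module is concentrated in top degree, where it is the module of coinvariants twisted by $\det\fy_0^*$.
\end{proof}

\begin{lem}\label{centre}
Let $\fu$ be the nilradical of a Borel subalgebra. For $\phi\in\mathrm{Sym}(\mathfrak t)^W$ there is $c$ such that $p^c(\phi(\Lambda)-\phi(\Lambda-\nu))$ kills $C(\fu)_\nu$ for all $\nu$. Moreover, for large $c$, $C(\fu)_\nu$ is killed by
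\[ \prod_{u\in W}\ell_u(|\nu|),\qquad\text{where }\ell_u(k)=p^c\bigl(k-\hgt(\Lambda-u\Lambda)\bigr)\in A_0. \]
\end{lem}

\begin{proof}
We make the Casselman--Osborne lemma uniform in $\nu$. Let $z\in Z(\fg)$ have Harish-Chandra image $\phi$, and put $z'=\phi(\,\cdot+\delta_\fu)\in U(\mathfrak t)$. Up to shift, $C^\bullet(\fu,U(\fg))$ is a free resolution of the right $U(\fg)$-module $\det\fu^*\otimes U(\fg)/\fu U(\fg)$. On this module $z$ and $z'$ agree. Hence $z-z'=d\Theta+\Theta d$ for some $\Theta\in\mathrm{End}(\bigwedge\fu^*)\otimes U(\fg)$, which we may take of weight zero. For large $c$, the operator $p^c\Theta$ preserves $C(\fu)$. This proves the first claim.

For the second, apply the first to the coefficients in $Y$ of $\prod_u(\hgt(u\xi)-Y)$, and substitute $Y=\hgt(\Lambda)-|\nu|$, which stays bounded. At $\xi=\Lambda-\nu$ the product is zero. At $\xi=\Lambda$ it is $\prod_u(|\nu|-\hgt(\Lambda-u\Lambda))$.
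\end{proof}

A filtration of length $n$ could multiply the exponent of the torsion by $n$. The next lemma shows that in our situation it does not.

\begin{lem}\label{interp}
Let $E$ be a complex with a finite filtration, with graded pieces $E_0,\dots,E_n$. Suppose that each $E_k$ is killed both by $p^{cn}$ and by $\prod_u\ell_u(k)$. Then $E$ is killed by $p^{(2c+1)|W|n}$.
\end{lem}

\begin{proof}
Choose an index $j_u\in\{0,\dots,n\}$ for each $u\in W$. Use the first annihilator at the chosen indices and the second at the others. We find that
\[ p^{cn|W|}\prod_{u}\prod_{k\ne j_u}\ell_u(k) \]
kills $E$. The partial fraction expansion of $n!/(t(t+1)\cdots(t+n))$ gives
\[ \sum_{j=0}^n(-1)^j\binom nj\prod_{k\ne j}\ell_u(k)=p^{cn}\,n!. \]
Summing over all choices with these coefficients, we see that $(p^{2cn}n!)^{|W|}$ kills $E$. Finally, $n!$ divides $p^n$ in $\ZZ_p$.
\end{proof}

Return to an arbitrary $\fu$. Choose a minimal gallery of nilradicals of Borel subalgebras
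\[ \fu^0=\mathrm{Lie}\,\Ub,\ \fu^1,\ \dots,\ \fu^r=\fu\oplus\fy. \]
The $j$-th step replaces a root $-\alpha_j$ by $\alpha_j$, and $\alpha_1,\dots,\alpha_r$ are the positive roots of $\fu$. Put $\fw^j=\fu^{j-1}\cap\fu^j$. Lemma \ref{fil} for $\fw^j$, and the decomposition $\fu^j=\fg_{\alpha_j}\oplus\fw^j$, give two facts.
\begin{itemize}
\item[(G1)] $C(\fw^j)_\nu$ has a filtration with graded pieces quasi-isomorphic to $C(\fu^{j-1})_{\nu-i\alpha_j}[1]$, for $i\ge0$.
\item[(G2)] $C(\fu^j)_\nu[1]$ is the cone of the root operator $C(\fw^j)_\nu\to C(\fw^j)_{\nu-\alpha_j}$.
\end{itemize}

\begin{prop}\label{upper}
Consider the following two cases.
\begin{itemize}
\item[(a)] $\Lambda_\alpha$ is non-resonant for all positive roots $\alpha$ of $\fu$. Put $\Sigma=\{0\}$.
\item[(b)] $A=K$, and $\Lambda_\alpha$ is non-Liouville for all positive roots $\alpha$ of $\fu$. Put $\Sigma=\{\nu\in Q^+:\Lambda-\nu\in W\Lambda\}$.
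\end{itemize}
Let $k$ be the largest height of an element of $\Sigma$. In both cases there is $c$ such that $p^{cn}$ kills the height $n$ part of $C(\fu)/F_k$ for every $n$.
\end{prop}

\begin{proof}
We show by induction on $j$ that $p^{c|\nu|}$ kills $C(\fu^j)_\nu$ for all $\nu\notin\Sigma$. For $j=0$ these complexes are acyclic, because $M_0$ is free of rank one over $U(\fu^0_0)\otimes A_0$. Let $j\ge1$ and $\alpha=\alpha_j$.

Suppose first that $\nu\notin\Sigma+\ZZ_{\ge0}\alpha$. Then no $\nu-i\alpha$ lies in $\Sigma$. By (G1), the induction hypothesis and Lemmas \ref{centre} and \ref{interp}, both $C(\fw^j)_\nu$ and $C(\fw^j)_{\nu-\alpha}$ are killed by $p^{c|\nu|}$. Now apply (G2).

Otherwise $\nu=\nu_0+n\alpha$, with $\nu_0\in\Sigma$ and $n\ge1$. Apply Lemma \ref{centre} to the invariant quadratic form $\phi(\xi)=\sum_\beta\langle\xi,\beta^\vee\rangle^2$, the sum being over all roots. Since $\phi(\Lambda)=\phi(\Lambda-\nu_0)$, the complex $C(\fu^j)_\nu$ is killed by
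\[ p^c\,\phi(\alpha)\,n\,\bigl(\Lambda_\alpha-\langle\nu_0,\alpha^\vee\rangle-n\bigr). \]
For a suitable $c'$ this divides $p^{c'n}$ in $A_0$: for all $n$ in case (a), and for all large $n$ in case (b). In case (b) finitely many $\nu\notin\Sigma$ remain. For these some power of $p$ kills $C(\fu^j)_\nu$, by Lemma \ref{centre}, because invariant polynomials separate $W$-orbits. This completes the induction.

The proposition follows from the case $j=r$ by Lemmas \ref{fil}, \ref{centre} and \ref{interp}.
\end{proof}

\begin{prop}\label{lower}
Let $A=K$, let $\alpha$ be a positive root of $\fu$, and let $n\ge1$.
\begin{enumerate}
\item If $\Lambda_\alpha=n$, then $C(\fu)_{n\alpha}[1/p]$ is not acyclic.
\item If $t\in\cO_K$ kills $C(\fu)_{n\alpha}$, then $|t|\le|\Lambda_\alpha-n|$.
\item For fixed $\chi$ and all large $n$, $C(\fu)_{n\alpha}[1/p]$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
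(1) With $p$ inverted, the constructions above make sense for any $\Lambda$ over any extension field of $K$. By semicontinuity we may take $\Lambda$ to be the generic point of the hyperplane $\Lambda_\alpha=n$. If $\Lambda-u\Lambda\in Q^+$, then $u$ fixes $\ker\alpha^\vee$ pointwise, so $u\in\{1,s_\alpha\}$. By Lemma \ref{centre}, $C(\fu^j)_\nu$ is acyclic unless $\nu\in\{0,n\alpha\}$.

If $\alpha_j\ne\alpha$, then (G1) and (G2) give $C(\fu^j)_{n\alpha}\simeq C(\fu^{j-1})_{n\alpha}[1]$. Thus at the step with $\alpha_j=\alpha$, all $C(\fu^{j-1})_\nu$ with $\nu\ne0$ are acyclic. By Lemma \ref{fil}, $C(\fw^j)$ is then quasi-isomorphic to its subcomplex $F_0$. This is an $\mathfrak{sl}_2$-Verma module of highest weight $\Lambda_\alpha-1=n-1$. The root operator vanishes on its piece of index $n\alpha$, so $C(\fu^j)_{n\alpha}$ is not acyclic, by (G2). Hence neither is $C(\fu^r)_{n\alpha}$.

Finally, $\alpha$ is not in the span of the roots of $\fy$. So $\nu=0$ does not contribute to the filtration of $C(\fu)_{n\alpha}$ in Lemma \ref{fil}, and $C(\fu)_{n\alpha}\simeq C(\fu^r)_{n\alpha}[\dim\fy]$.

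(2) Suppose $|\Lambda_\alpha-n|<|t|$, and write $t=d\Theta+\Theta d$. Let $d'$ be the differential, in the same Poincar\'e--Birkhoff--Witt basis, for the weight $\Lambda-(\Lambda_\alpha-n)\alpha/2$. Then $d'\equiv d$ modulo $\Lambda_\alpha-n$. So $d'\Theta+\Theta d'$ is invertible over $K$, and the new complex is acyclic over $K$. This contradicts (1).

(3) Let $\Sigma$ be the finite set in case (b) above. For large $n$, no element of $\Sigma$ is congruent to $n\alpha$ modulo the roots of $\fy$. Apply Lemmas \ref{fil} and \ref{centre}.
\end{proof}

For a graded $A_0$-module $E=\bigoplus_{n\ge0}E_n$, let $E^{an}$ be the module of linear maps $\phi:E\to A$ such that $\|\phi(E_n)\|\le C^{n+1}$ for some $C$ and all $n$. Take $\fu=v^{-1}\fn v$, whose set of positive roots is $\Delta_v$. Translation by $v$ and Taylor expansion in root coordinates give
\[ C^\bullet(\fn,M_v)=C(\fu)[1/p],\qquad C_\bullet(\fn,\cL_{x_v})=C(\fu)^{an}, \]
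where we grade by height. Indeed, the height and the degree of a monomial are comparable, and factorials change norms by at most exponential factors.

\begin{prop}\label{stalk}
\begin{enumerate}
\item If $\Lambda_\alpha$ is non-resonant for all $\alpha\in\Delta_v$, then $H_\bullet(\fn,\cL_{x_v})$ is concentrated in degree $l(v)$ and is killed by $h_v$.
\item Let $A=K$, with $\Lambda_\alpha$ non-Liouville for all $\alpha\in\Delta_v$. For each $q$ there is a finitely generated graded $U(\fy_0)$-module $E$ with $H^q(\fn,M_v)=E[1/p]$, such that the pairing identifies $H_q(\fn,\cL_{x_v})$ with $E^{an}$.
\item Let $A=K$, and suppose that some $\Lambda_\alpha$, $\alpha\in\Delta_v$, is Liouville. Then on any small polydisc around $x_v$ there is a cycle which is a limit of boundaries, but whose germ at $x_v$ is not a boundary.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2), Proposition \ref{upper} gives contracting homotopies of $(C(\fu)/F_k)[1/p]$ whose norms grow at most exponentially with the height. So $C(\fu)^{an}\to F_k^{an}$ is a quasi-isomorphism. In (1) we have $k=0$, and $F_0$ is generated by $m_v$ over $U(\fy_0)\otimes A_0$. This proves (1).

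In (2) take $E=H^q(F_k)$. As $U(\fy_0)$ is noetherian, $H^\bullet(F_k)$ is finitely generated, and its torsion is killed by a fixed $p^c$. Each graded piece of $F_k$ is therefore a sum of shifts of complexes $\cO_K$ and $\cO_K\xrightarrow{t}\cO_K$ with $t\mid p^c$. Hence $H_q(F_k^{an})=E^{an}$.

In (3), Proposition \ref{lower} gives a degree $q$ and infinitely many $n$ such that $C(\fu)_{n\alpha}$ has a summand $\cO_K\xrightarrow{t_n}\cO_K$ in degrees $q,q+1$, with $t_n\ne0$ and $|t_n|^{1/n}\to0$. Let $z$ be the sum of the projections onto their terms of degree $q$. Each projection is the boundary of a polynomial chain, and the sum converges on small polydiscs. A chain with boundary $z$ would take the values $t_n^{-1}$ on the generators of degree $q+1$, so it cannot lie in $C(\fu)^{an}$.
\end{proof}

\section{$N$ cohomology of $\DD^s_{w,\chi}$}

\begin{proof}[Proof of Theorem \ref{A}]
Put $l=l(w)$. Restricting $r_w(c)$ to $I_L$ defines an $I_L$-equivariant chain map
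\[ r:C_\bullet(\fn,\Ind^s_{w,\chi})\to\Ind^s_{L,w\cdot\chi}[l]. \]
It preserves $s$-analyticity, because $r(\xi\otimes f)(\bar u)=e^*(\bar u^{-1}\xi)f(\bar u)$ for $\bar u\in\Ub_L\cap I_L$. We set $i=\Av\circ H^l(r^*)$.

Embed $R^\dagger$ in $\Ind^s_{w,\chi}$ by restriction to $N_s^+\Ub_{L,s}N_s^-$ and extension by zero. The operator norms of a basis of $\fg$ on $A\langle a/\rho,y,b\rangle$ are bounded uniformly for $1\le\rho\le2$. So some open normal subgroup $L_1\subset I_L$ acts on all these spaces by exponential series, and preserves $R^\dagger$. As $h$ is central in $\mathrm{Lie}\,L$, the kernel $E^0$ of $h_w$ on $C_\bullet(\fn,R^\dagger)$ is an $L_1$-stable subcomplex. By Proposition \ref{poincare},
\[ \iota:A\langle y\rangle[l]\to E^0,\qquad f\mapsto e\otimes f, \]
is a continuous homotopy equivalence. By \eqref{res}, $r\iota$ is the identity.

Let $E$ be the sum of the translates of $E^0$ by representatives of $(\Ub_L\cap I_L)/\Ub_{L,s}$. The translates have disjoint supports, and each is $L_1$-stable. Extend $\iota$ to $\Ind^s_{L,w\cdot\chi}$ by the same translations. Then $r|_E$ is $L_1$-equivariant, and it is a continuous homotopy equivalence of complexes of $A$-modules, with inverse $\iota$. Dualizing gives $L_1$-equivariant maps
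\[ C^\bullet(\fn,\DD^s_{w,\chi})\longrightarrow E^*\longleftarrow\DD^s_{L,w\cdot\chi}[-l], \]
the second of which is a quasi-isomorphism. They define a left inverse $\pi_1$ of $r^*$ in the derived category of $A[L_1]$-modules. On cohomology, $\pi_1$ is the transpose of $\iota$.

We compute $H^l(\pi_1)\circ i$. It is the transpose of the operator sending $f$ to
\[ g\mapsto\int_{N_w}r_w(\iota f)(gn)\,dn. \]
Let $f\in A\langle y\rangle$ and $g\in\Ub_L\cap I_L$. The function $r_w(\iota f)$ vanishes outside $\Ub_{L,s}N^+_sP_w$. Projecting to $L$, we see that $gn$ lies in this set exactly when $g\in\Ub_{L,s}$ and $n\in N_s^+(N_w\cap P_w)$. The value is then $f(g)$, by \eqref{res}. So the operator multiplies $f$ by
\[ \kappa=\mathrm{vol}\bigl(N_s^+(N_w\cap P_w)\bigr)\in\QQ_{>0}. \]
By translation the same holds on the other cosets. Thus $H^l(\pi_1)\circ i=\kappa$.

Let $\pi$ be the transfer of $\pi_1$ from $L_1$ to $I_L$, divided by $[I_L:L_1]$. It is a morphism in the derived category of $A[I_L]$-modules. Since $r^*$ and $i$ are $I_L$-equivariant, we still have $\pi r^*=1$ and $H^l(\pi)\circ i=\kappa$. This proves both assertions.
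\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Compose $r^*$ and $\pi$ with the maps of Proposition \ref{compare}. We obtain
\[ \DD^s_{L,w\cdot\chi}[-l]\to R\Gamma(\Gamma_N,\DD^s_{w,\chi})\to\DD^s_{L,w\cdot\chi}[-l]. \]
The composite is $\kappa$ on cohomology, so it is an isomorphism. Apply $R\Gamma(\Gamma/\Gamma_N,-)$.
\end{proof}

\section{$N$ cohomology of $\DD_{w,\chi}$}\label{full}

We prove Theorem \ref{B}(1), (2) and Theorem \ref{C} for any $(\cU,L_0,N_0)$ as in \S\ref{dist}. The set $\Delta(X_w)$ is replaced by the union $\Delta(\cU)$ of the $\Delta_v$ with $C_v\cap\cU\ne\emptyset$. This includes the full principal series, where $\cU=X$.

Let $\cH_q$ be the homology sheaves of $C_\bullet(\fn,\cL)$. Taking sections over a profinite set is exact, so
\[ H_q(\fn,\cL(\cU))=\cH_q(\cU),\qquad\cH_{q,x}=H_q(\fn,\cL_x). \]
As $\fn$ acts trivially on $\cH_q$, the operator $h$ on $\cH_q$ commutes with $P$. By Corollary \ref{low}, $\cH_q$ vanishes on $X_{>q}$. For $l(v)=q$, the same corollary shows that $r_v$ identifies the kernel of $h_v$ on $\cH_q|_{C_v}$ with $\cF_v$. We obtain a $P_0$-equivariant injection
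\[ \sigma:J_q:=\bigoplus_{l(O)=q}\cF_v(O)\hookrightarrow\Gamma_c(\cU_q,\cH_q)=\Gamma_c(\cU_{\ge q},\cH_q)\subset\cH_q(\cU). \]
Here and below $v$ is determined by $O\subset C_v$.

The map $\sigma$ lifts to a continuous map $\tilde\sigma$ from the standard module $J_q$ to the cycles. Indeed, cut each orbit into finitely many compact open pieces. Choose each piece inside a chart $gN_1^+\Ub_{L,1}x_v$, where $g\in P$ and $N_1^+,\Ub_{L,1},N_1^-$ are compact open subgroups with $gN_1^+\Ub_{L,1}N_1^-x_v\subset\cU$. For $f$ supported on this piece, put
\[ \tilde\sigma(f)=g(e\otimes\tilde f),\qquad\tilde f(n^+\bar un^-)=f(gn^+\bar u)\,1_{N_1^-}(n^-). \]
Locally $\tilde f$ depends only on $y$. So $\tilde\sigma(f)$ is a cycle, and its class is killed by $h_v$. Its support meets $X_{\le q}$ only in the chart, and $r_v\tilde\sigma(f)=f$. It therefore represents $\sigma(f)$.

Define $\Pi^q(\eta)(f)=\langle\eta,\sigma f\rangle$ for $f\in J_q^{N_0}$. This is $L_0$-equivariant. The lift $\tilde\sigma$ shows that $\Pi^q(\eta)$ is continuous, and that $\Pi^q$ is compatible with change of $A$.

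\begin{proof}[Proof of Theorem \ref{B}(1)]
In each chart, the de Rham complex along the $N$-orbits is a resolution of $\cF_v$ beginning with $\cE_v$. Lemma \ref{dual} gives
\begin{equation}\label{coinv}
\cE_v(O)^*/\fn\,\cE_v(O)^*=\cF_v(O)^*.
\end{equation}
Hence $r_v^*$ induces a $P_0$-equivariant map $\cF_v(O)^*\to H^q(\fn,\DD(\cU))$. On $N_0$-invariants, its composite with $\Pi^q$ is the inclusion of the factor $\DD_L(O)$. This proves the claim on direct summands.

For surjectivity let $\phi\in(J_q^*)^{N_0}$. By \eqref{coinv} it extends to $\tilde J_q=\bigoplus\cE_v(O)$, the module of compactly supported sections on $\cU_q$. Let $r=(r_v)_{l(v)=q}$. The map $r_v$ is the tensor product of $\cL|_{C_v}$ with the surjection from $\bigwedge^q\fn$ onto the determinant of the tangent bundle of the $N$-orbits. So after trivializing the line bundle $\cL$ on $\cU$, we may write
\[ C_q(\fn,\cL(\cU))=V\hot A,\qquad\tilde J_q=\tilde J_K\hot A, \]
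with $r$ defined over $K$.

Let $V_0\subset V$ be the kernel of $r$, and let $V_1$ consist of the $c\in V$ such that $r(c)$ has compact support in $\cU_q$. We claim that $V_1$ is closed. The condition is that $r(c)$ vanishes near every $x\in\cU_{<q}$. The germs at $x$ with this property form a submodule of a finite module over the noetherian local ring of convergent power series. By Krull's theorem this submodule is cut out by linear conditions on finite jets. These conditions are continuous on $V$, which proves the claim.

By the open mapping theorem, $V_1/V_0\simeq\tilde J_K$. So $\phi\circ r:V_1\to A$ is continuous, and it extends to $V$ by Hahn--Banach. The extension is a cochain $\eta$ vanishing on $V_0$. Expanding in an orthonormal basis of $A$, we see that $\eta$ vanishes on the kernel of $r$ in $V\hot A$. This kernel contains the boundaries, so $\eta$ is a cocycle. Also $\eta\tilde\sigma=\phi r\tilde\sigma=\phi$. Hence $\Pi^q(\Av[\eta])=\phi$.
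\end{proof}

Suppose now that $A=K$. For $Y\subset C_v$ open, with inverse image $\tilde Y\subset P$, put
\[ \cF^q_v(Y)=\Hom_{\mathfrak p,P_v}\bigl(H^q(\fn,M_v),C^{la}(\tilde Y,K)\bigr), \]
where $\mathfrak p=\mathrm{Lie}\,P$ and $P_v$ act by right translation. If $x\in O$ has stabilizer $P_{0,x}$, then
\[ \cF_v^q(O)^{N_0}=\Hom_{\mathfrak p,P_{0,x}}\bigl(H^q(\fn,M_x),C^{la}(L_0,K)\bigr). \]
Under the hypothesis of Proposition \ref{stalk}(2), a finite set of generators embeds this as a closed subspace of a power of $C^{la}(L_0,K)$. Its strong dual is the module $\DD^q_L(O)$ of the introduction.

\begin{proof}[Proof of Theorem \ref{C}]
Assume that $\Lambda_\alpha$ is non-Liouville for all $\alpha\in\Delta(\cU)$, and let $C_v$ meet $\cU$. The rule $c\mapsto(m\mapsto(g\mapsto\langle gm,c\rangle))$ is a $P$-equivariant map $\cH_q|_{C_v}\to\cF^q_v$. With $E$ as in Proposition \ref{stalk}(2), evaluation at $g=1$ gives
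\[ \cH_{q,x_v}\to\cF^q_{v,x_v}\to E^{an}. \]
The second map lands in $E^{an}$ by the Cauchy estimates, applied to the images of finitely many generators of $E$. It is injective, because it determines the Taylor series of these images. The composite is bijective. Hence $\cH_q|_{C_v}\simeq\cF_v^q$.

In particular, the germ at $x\in\cU$ of a homology class vanishes if and only if the class pairs trivially with $H^q(\fn,M_x)$. These pairings are continuous. So the boundaries are closed, $\cH_q(\cU)$ is of compact type, and $H^q(\fn,\DD(\cU))$ is its strong dual. For the same reason the subspaces $\Gamma_c(\cU_{\ge j},\cH_q)$ are closed. Their successive quotients are
\[ \Gamma_c(\cU_j,\cH_q)\simeq\bigoplus_{l(O)=j}\cF_v^q(O). \]
This bijection has continuous components, so it is a topological isomorphism by the closed graph theorem. Applying $\Av$ and dualizing gives the filtration.

Conversely, suppose that some $\Lambda_\alpha$, $\alpha\in\Delta(\cU)$, is Liouville. Translate the cycle of Proposition \ref{stalk}(3) into $\cU$ by an element of $P$, extend it by zero, and apply Lemma \ref{germ}. We get a limit of boundaries $z$, of some degree $q$, whose class is non-zero and $N_0$-invariant.

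Assume that $H^{q+1}(\fn,\DD(\cU))^{N_0}$ is Hausdorff. Write $C^q$ for the cochains and $Z^q$ for the cocycles. Then $\epsilon$ maps the closure $\overline{dC^q}$ into $dC^q$. By the closed graph theorem, $d^{-1}\epsilon:\overline{dC^q}\to C^q/Z^q$ is continuous. Since $z$ vanishes on $Z^q$, we obtain a continuous functional $\beta\mapsto\langle d^{-1}\epsilon\beta,z\rangle$. By Hahn--Banach and reflexivity, it is the pairing with a chain $c$. Then $\langle\eta,\partial c\rangle=\langle\epsilon\eta,z\rangle$ for all $\eta\in C^q$. This says that $\Av[z]=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $A$ be arbitrary and assume non-resonance. By Proposition \ref{stalk}(1), the stalks of $\cH_q$ on $\cU$ vanish outside $\cU_q$, and on $\cU_q$ they are those of the $\cF_v$. So $\sigma$ is bijective, and
\[ \tilde\sigma:\bigoplus_qJ_q[q]\to C_\bullet(\fn,\cL(\cU)) \]
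is a quasi-isomorphism. Lemma \ref{dual} gives $H^q(\fn,\DD(\cU))\simeq J_q^*$. Take $N_0$-invariants.

Conversely, let $A=K$ and suppose that all $\Pi^q$ are injective. Then continuous functionals separate the invariant classes. By Theorem \ref{C}, $\Lambda_\alpha$ is non-Liouville for all $\alpha\in\Delta(\cU)$.

It remains to exclude $\Lambda_\alpha=n\ge1$, where $\alpha\in\Delta_v$ and $C_v$ contains a point $x\in\cU$. In that case Proposition \ref{lower}(1) gives a non-zero class $m\in H^q(\fn,M_x)$, for some $q$, on which $h$ acts by $d(v\cdot\chi)(h)-n(v\alpha)(h)$. Its weight complex is finite dimensional, so some germ of a cycle pairs non-trivially with $m$. By Lemma \ref{germ}, some invariant class does too. Thus $\Av(m)\ne0$ in $H^q(\fn,\DD(\cU))$. On the other hand, $h_v$ kills the germ at $x$ of every $\sigma(f)$, and $(v\alpha)(h)\ne0$. So $\langle m,\sigma f\rangle=0$ for all $f$, and $\Pi^q(\Av\,m)=0$. This is a contradiction.
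\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Put $l=l(w)$. The set $X_w$ lies in the big cell at $x_w$. Let $C'_\bullet\subset C_\bullet(\fn,\cL(X_w))$ consist of the chains whose germ at every $x$ lies in $C'_\bullet(\cL_x)$. It is a complex of standard modules in degrees at least $l$. The inclusion is a quasi-isomorphism by Proposition \ref{poincare}, since this can be checked on stalks. By Lemma \ref{dual}, $H^q(\fn,\DD_{w,\chi})=0$ for $q<l$, and a class of degree $l$ is zero as soon as it pairs trivially with all cycles.

Now let $A=\mathscr O(\Omega)$, let $\eta\in\ker\Pi^l$, and let $c$ be a cycle of degree $l$. At a point of $\Omega$ where no $\Lambda_\alpha$ lies in $\ZZ_p$, the specialization of $\eta$ is zero by (2). So $\langle\eta,c\rangle\in A$ vanishes at all such points. The map $\chi\mapsto d\chi$ from weight space to $\mathfrak t^*$ is \'etale, so these points are Zariski dense and $A$ is reduced. Hence $\langle\eta,c\rangle=0$, and therefore $\eta=0$.

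Together with (1), this shows that $\Pi^l$ is bijective. By \S\ref{not}, the only orbit in $X_w$ with $l(O)=l$ is that of $x_w$, so the target of $\Pi^l$ is $\DD_{L,w\cdot\chi}$.
\end{proof}

\end{document}
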